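\documentclass[final]{elsarticle}
\usepackage[textwidth=16cm,textheight=24cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Mat}{\mathrm{Mat}_n}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}}

\begin{document}
\begin{frontmatter}
\title{The similarity of cospectral tensors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shao proved that similar tensors have the same characteristic polynomial. We prove converses of this theorem for complex tensors of order $m\ge3$ and dimension $n\ge2$, taken (as the problem requires) to be symmetric in their last $m-1$ indices. The tensors cospectral with a generic tensor form finitely many similarity classes if and only if $(m-2)(n-2)\ge3$. They form a single class if $n\ge10$, and also for all but finitely many pairs $(m,n)$ with $n\ge4$. Among symmetric tensors, every spectrum occurs only finitely many times, and a generic tensor is determined up to similarity by its spectrum if and only if $(m,n)\ne(3,2),(4,2),(3,3)$. The two finiteness statements prove two conjectures of Galuppi, Gesmundo, Turatti and Venturello.
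\end{abstract}
\end{frontmatter}

\section{Introduction}

Eigenvalues of tensors were introduced by Qi ([11]) and Lim ([10]) in 2005. A basic question about them is how much of a tensor can be recovered from its spectrum. A matrix with distinct eigenvalues is recovered up to similarity, and this paper is concerned with the analogous statement for higher orders.

Let $\mathbb A=(a_{i_1\cdots i_m})$ be a complex tensor of order $m\ge3$ and dimension $n\ge2$, and let $\mathbb I$ be the unit tensor. For a vector $x$ and matrices $P,Q$, the general product of Shao ([12]) gives
$$(\mathbb Ax)_i=\sum_{i_2,\dots,i_m}a_{ii_2\cdots i_m}x_{i_2}\cdots x_{i_m},\qquad
(P\mathbb AQ)_{i_1\cdots i_m}=\sum_{j_1,\dots,j_m}a_{j_1\cdots j_m}p_{i_1j_1}q_{j_2i_2}\cdots q_{j_mi_m}.$$
The determinant $\det(\mathbb A)$ is the resultant of the system $\mathbb Ax=0$, and the characteristic polynomial is $\phi_{\mathbb A}(\lambda)=\det(\lambda\mathbb I-\mathbb A)$. Its roots are the eigenvalues, that is, the numbers $\lambda$ such that $\mathbb Ax=\lambda\mathbb Ix$ for some $x\ne0$. Two tensors are \emph{cospectral} if they have the same characteristic polynomial. They are \emph{similar} if $\mathbb B=P\mathbb AQ$ with $P\mathbb IQ=\mathbb I$.

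Shao ([12, Theorem 2.1]) proved that similar tensors are cospectral. Yuan and You ([15]) showed that every similarity is composed of a permutation of the indices and a diagonal similarity $\mathbb A\mapsto Q^{1-m}\mathbb AQ$ with $Q$ diagonal. The polynomial $\phi_{\mathbb A}$ depends only on the map $x\mapsto\mathbb Ax$. So a converse can hold only for tensors which are symmetric in their last $m-1$ indices, and \emph{all our tensors are assumed to be of this kind}.

Ye and Hu ([14]) proved that a generic monic polynomial of the right degree is a characteristic polynomial exactly when $(m-2)(n-2)\le2$. Galuppi, Gesmundo, Turatti and Venturello conjectured that in all other cases the generic fiber of $\mathbb A\mapsto\phi_{\mathbb A}$ has pure dimension $n-1$, the dimension of a generic similarity class ([6, Conjecture 1.2]). They also conjectured that only finitely many symmetric tensors share any given characteristic polynomial ([6, Conjecture 1.3]), and proved this for $n=2$ and for $(m,n)=(3,3)$. They further expected a generic fiber to come from a single similarity class, and checked this numerically for symmetric tensors with $n=2$ and $m=5,6$. To our knowledge these are the best previous results on the converse. For recent progress on the multiplicities of the roots of $\phi_{\mathbb A}$, see [2].

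In section 2 we prove the first of these conjectures (Theorem 2.1). The tool is a second order expansion of the eigenvalues near the tensors $M\mathbb I$, where $M$ is a matrix.

In section 3 we prove our main result (Theorem 3.1): a tensor is cospectral with a generic tensor $\mathbb A$ if and only if it is similar to $\mathbb A$, provided that
$$m=3,\ n\ge10,\quad\mbox{or}\quad m=4,\ n\ge8,\quad\mbox{or}\quad m=5,\ n\ge5,\quad\mbox{or}\quad m\ge6,\ n\ge4.\eqno(1.1)$$
We recover the tensor from the local geometry of the variety of spectra. This strategy is modeled on the variational proofs of generic Torelli theorems, such as that of Donagi ([3]).

In section 4 we study symmetric tensors. We prove the second conjecture for all $m$ and $n$ (Theorem 4.1). We then show that a generic symmetric tensor is determined up to similarity, among symmetric tensors, by its spectrum, with exactly three exceptional pairs $(m,n)$ (Theorem 4.2 and Example 4.1). We end with the cases that remain open.

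\medskip
We use the following notation. Put $d=m-1$ and $D=nd^{n-1}$. Let $S_e$ be the space of forms of degree $e$ in $x_1,\dots,x_n$. We identify $\mathbb A$ with $f=\mathbb Ax\in\X=S_d^n$. Then $\mathbb I$ becomes $u=(x_1^d,\dots,x_n^d)^T$, and $P\mathbb AQ$ becomes $Pf(Qx)$. The determinant is an irreducible polynomial of degree $D$ on $\X$ ([7, Chapter 13]). We write $\Phi(f)\in\C^D$ for the list of non-leading coefficients of $\phi_f$. A property holds for a \emph{generic} tensor if it holds on a nonempty Zariski open set.

Let $J_f$ be the Jacobian matrix of $f$, and let $\Mat$ be the space of $n\times n$ matrices. An element $\xi=(P,Q)$ of $\g=\Mat\times\Mat$ acts linearly on $\X$ by
$$\xi f=Pf+J_fQx.$$
The line $\mathfrak z=\C\cdot(-dI,I)$ acts as zero, and $\mathfrak t=\{(-dQ,Q):Q\mbox{ diagonal}\}$ annihilates $u$. We have
$$\g u=\{g\in\X:\ g_i\in\langle x_1^d,\dots,x_n^d\rangle+x_i^{d-1}S_1\mbox{ for all }i\},\qquad \dim\g u=2n^2-n.\eqno(1.2)$$

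\head{Definition 1.1}: An \emph{eigenpair} of $f$ is a point $(\lambda,[x])\in\C\times\PP^{n-1}$ with $f(x)=\lambda u(x)$. It is \emph{nondegenerate} if the $n\times(n+1)$ matrix $\big(J_f(x)-\lambda J_u(x),\ u(x)\big)$ has rank $n$. In this case there is a unique vector $y$ with
$$y^T(J_f(x)-\lambda J_u(x))=0,\qquad y^Tu(x)=1.\eqno(1.3)$$
We call $f$ \emph{regular} if it has exactly $D$ eigenpairs, all nondegenerate.

\head{Example 1.1}: The tensor $Mu$ has the same set of eigenvalues as the matrix $M$. For nilpotent $M\ne0$ it is cospectral with the zero tensor but not similar to it. So a converse of Shao's theorem needs a genericity assumption.

Now let $M=V\,\mathrm{diag}(\mu_1,\dots,\mu_n)V^{-1}$, where the $\mu_k$ are distinct and all entries $v_{ik}=s_{ik}^d$ of $V$ are nonzero. Let $\Gamma$ be the group of vectors $\zeta=(\zeta_1,\dots,\zeta_n)$ of $d$th roots of unity, modulo the constant vectors. The eigenpairs of $Mu$ are
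$$(\mu_k,\ [s_{1k}\zeta_1:\cdots:s_{nk}\zeta_n])\qquad(1\le k\le n,\ \zeta\in\Gamma).$$
They are nondegenerate, since $J_u$ is invertible at these points and $\mu_k$ is a simple eigenvalue of $M$. Thus $Mu$ is regular.

\head{Proposition 1.1}: (1). A generic tensor is regular and has $D$ distinct eigenvalues.

\noindent(2). Near a regular tensor, the vector $\Lambda=\Lambda(f)\in\C^D$ formed by the eigenvalues of the $D$ eigenpairs is holomorphic in $f$. The coordinates of its differential $E_f:\X\to\C^D$ are the maps $g\mapsto y^Tg(x)$.

\noindent(3). If vectors of $\C^D$ are multiplied entrywise, then $E_f(\xi f)=\Lambda\, E_f(\xi u)$ for all $\xi\in\g$. In particular $\mathfrak tf\subseteq\ker E_f$.

\head{Proof}. The implicit function theorem gives (2): differentiate $f(x)=\lambda u(x)$ and multiply by $y^T$. Then (3) follows from (1.3). By the same theorem and the compactness of $\PP^{n-1}$, the regular tensors form an open set in the Euclidean topology. This set is constructible and nonempty, so a generic tensor is regular. Finally $\det(u)\ne0$, so a generic line through $[u]$ meets the reduced hypersurface $\det=0$ in $D$ distinct points. \qed

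\medskip
The following dimension count will be used several times.

\head{Proposition 1.2}: Let $\beta:H\times\X\to W$ be a bilinear map of finite dimensional spaces, and let $H'\subseteq H\setminus\{0\}$ and $\mathcal C\subseteq W$ be constructible cones. Suppose that $\beta(\eta,\cdot)$ has rank at least $\dim H+\dim\mathcal C$ for every $\eta\in H'$. Then for generic $f$ there is no $\eta\in H'$ with $\beta(\eta,f)\in\mathcal C$.

\head{Proof}. For each $[\eta]$, the tensors $f$ with $\beta(\eta,f)\in\mathcal C$ form a set of codimension at least $\dim H$, while $[\eta]$ depends on at most $\dim H-1$ parameters. \qed

\section{The similarity classes with a given spectrum}

In this section we bound the kernel of $E_f$ by the solution space of an explicit linear system, and deduce that a generic spectrum belongs to finitely many similarity classes. The first lemma is stated in a form which also serves section 3.

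Let $R=\C[x_1,\dots,x_n]/(x_1^d,\dots,x_n^d)$. We identify its graded piece $R_e$ with the span of the monomials of degree $e$ whose exponents are all less than $d$. Thus $\X=\Mat u\oplus R_d^n$. The operators $\theta_i=x_i\,\partial/\partial x_i$ act on $R$, and $\sum_i\theta_i=d$ on $R_d$.

\head{Lemma 2.1}: Let $\mathcal B$ be a subspace of $R_d^n$, let $h_1,\dots,h_n\in R_d$, and let $(w_{ik})\in\Mat$ with all $w_{i1}=1$. Consider the linear system
$$\sum_{i=1}^n w_{ik}\,(\theta_ih_k)\Big(b_i-\sum_{j=1}^n(\tau_{jk}-\tau_{ik})\,\theta_jh_1\Big)=0\quad\mbox{in }R_{2d}\qquad(k=1,\dots,n)\eqno(2.1)$$
in the unknowns $b\in\mathcal B$ and $\tau=(\tau_{ik})\in\Mat$ with all $\tau_{i1}=0$. If its solution space has dimension $\kappa$, then for generic $f$
$$\dim\{(g,b)\in\X\times\mathcal B:\ E_f(g)=\Lambda\,E_f(b)\}\le\kappa.\eqno(2.2)$$

\head{Proof}. We repeatedly use the fact that a small perturbation of a linear system cannot increase the dimension of its solution space. In particular (2.2) is an open and constructible condition on regular tensors, so it suffices to verify it for one regular $f$.

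\head{Step 1}: Take $\mu,s,V,M$ as in Example 1.1, and let $h=(h_1,\dots,h_n)^T\in R_d^n$ be arbitrary for the moment. Put $p_k(\zeta)=h_k(s_{1k}\zeta_1,\dots,s_{nk}\zeta_n)$, and regard
$$f_\varepsilon=Mu+\varepsilon Vh$$
as a function of the parameters $(\mu,s,p)$. For fixed $\varepsilon\ne0$ this is a submersion to $\X$ with $n$-dimensional fibers. Indeed $(\mu,s)\mapsto M$ is a submersion, and $p\mapsto Vh$ is a linear automorphism of $R_d^n$. For small $\varepsilon$ the tensor $f_\varepsilon$ is regular.

Consider its eigenpair near $(\mu_k,[x^0])$, where $x^0_i=s_{ik}\zeta_i$. Write $u(x)=Vc$ and scale $x$ so that $c_k=1$. The eigenvalue equations become $(\lambda-\mu_l)c_l=\varepsilon h_l(x)$ for all $l$. Hence $\lambda=\mu_k+\varepsilon h_k(x)$, and
$$c_l=\frac{\varepsilon h_l(x^0)}{\mu_k-\mu_l}+O(\varepsilon^2)\quad(l\ne k),\qquad
x_i=x_i^0\Big(1+\frac1d\sum_{l\ne k}\frac{v_{il}}{v_{ik}}c_l\Big)+O(\varepsilon^2).$$
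Let $t_{kl}$ be the vector with entries $t_{kl,i}=s_{ik}/s_{il}$. We obtain
$$\lambda=\mu_k+\varepsilon p_k(\zeta)+\varepsilon^2q_k(\zeta)+O(\varepsilon^3),\qquad
q_k(\zeta)=\frac1d\sum_{l\ne k}\sum_i\frac{t_{kl,i}^{-d}\,p_l(t_{kl}\zeta)}{\mu_k-\mu_l}\,(\theta_ip_k)(\zeta).\eqno(2.3)$$
This expansion is holomorphic in the parameters, so it may be differentiated.

\head{Step 2}: Let $\delta$ be any tangent vector to the parameter space, and write $\delta s_{ik}=\sigma_{ik}s_{ik}$. Let $\partial_a$ be the derivative with respect to $p$ alone, in the direction $a\in R_d^n$. Then $\partial_af_\varepsilon=\varepsilon b$, where
$$b_i(x)=\sum_lv_{il}\,a_l(x_1/s_{1l},\dots,x_n/s_{nl}).$$
The map $a\mapsto b$ is bijective, and we allow only those $a$ for which $b\in\mathcal B$. By (2.3), the equation $E_{f_\varepsilon}(\delta f_\varepsilon)=\Lambda\,E_{f_\varepsilon}(\partial_af_\varepsilon)$ says that for all $k$ and $\zeta\in\Gamma$,
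$$\delta\mu_k+\varepsilon(\delta p_k-\mu_ka_k)(\zeta)+\varepsilon^2(\delta q_k-\mu_k\partial_aq_k-p_ka_k)(\zeta)+O(\varepsilon^3)=0.\eqno(2.4)$$
The monomials in $R_0,R_d,R_{2d},\dots$ are exactly the characters of $\Gamma$. So the space of functions on $\Gamma$ is $\bigoplus_jR_{jd}$. A form of degree $jd$ has no components beyond $R_{jd}$, and its component in $R_{jd}$ is its class in $R$. Take the components of (2.4) in $R_0$, $R_d$ and $R_{2d}$, divide them by $1$, $\varepsilon$ and $\varepsilon^2$, and let $\varepsilon\to0$. The limiting system is
$$\delta\mu_k=0,\qquad\delta p_k=\mu_ka_k,\qquad\delta q_k-\mu_k\partial_aq_k-p_ka_k=0\quad\mbox{in }R_{2d}.\eqno(2.5)$$

Substitute the first two equations in the third. The terms coming from the variation of $p_k$ in $q_k$ cancel. The variation of $p_l$ for $l\ne k$ carries the factor $\mu_l-\mu_k$. These terms, together with $-p_ka_k$, add up to
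$$-\frac1d\sum_{l=1}^n\sum_i t_{kl,i}^{-d}\,a_l(t_{kl}\zeta)\,(\theta_ip_k)(\zeta).$$
The remaining terms come from $\delta t_{kl,i}=(\sigma_{ik}-\sigma_{il})t_{kl,i}$. In the variables $x_i=s_{ik}\zeta_i$, the third equation therefore becomes
$$\sum_iv_{ik}^{-1}(\theta_ih_k)\Big(b_i-\sum_{l\ne k}\frac{v_{il}}{\mu_k-\mu_l}\sum_j(\sigma_{jk}-\sigma_{jl}-\sigma_{ik}+\sigma_{il})\,\theta_jh_l\Big)=0\quad\mbox{in }R_{2d}.\eqno(2.6)$$
So the solutions of (2.5) correspond bijectively to the solutions $(\sigma,b)$ of (2.6).

\head{Step 3}: After a small change of the $w_{ik}$ with $k\ge2$, we may assume that $w_{ik}=v_{ik}^{-1}$ for an invertible matrix $V$. Take the forms $h_l$ of the statement and replace $h_l$ by $ch_l$ for $l\ge2$. Divide the equations (2.6) with $k\ge2$ by $c$, and let $c\to0$. The limit is (2.1), with
$$\tau_{ik}=\frac{\sigma_{ik}-\sigma_{i1}}{\mu_k-\mu_1}\qquad(k\ge2).$$
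The map $\sigma\mapsto\tau$ has an $n$-dimensional kernel. Hence for small $c\ne0$ the solution space of (2.6) has dimension at most $n+\kappa$. For small $\varepsilon\ne0$ the same then holds for (2.4). Since $\delta\mapsto\delta f_\varepsilon$ is onto with an $n$-dimensional kernel, $f_\varepsilon$ satisfies (2.2). \qed

\head{Lemma 2.2}: If $(m-2)(n-2)\ge3$, then for generic $f$ we have $\ker E_f=\mathfrak tf$, and this space has dimension $n-1$.

\head{Proof}. If $x_j^d$ occurs in $f_i$ for all $i,j$, then $\dim\mathfrak tf=n-1$. So it suffices to prove $\dim\ker E_f\le n-1$. Apply Lemma 2.1 with $\mathcal B=0$, all $w_{ik}=1$, $h_1=h$ and $h_2=\dots=h_n=h'$. Then (2.1) says that each column $\nu$ of $\tau$ satisfies
$$\sum_j\nu_j\,(h'\,\theta_jh-h\,\theta_jh')=0\quad\mbox{in }R_{2d}.\eqno(2.7)$$
We choose $h,h'$ so that (2.7) forces $\nu_1=\dots=\nu_n$, which gives $\kappa=n-1$. Monomials $x^\alpha$ of $h$ and $x^\beta$ of $h'$ contribute $\nu\cdot(\alpha-\beta)\,x^{\alpha+\beta}$ to the left side of (2.7).

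\head{Case 1}: $d\ge3$. Since $n(d-2)\ge d$, we can take $h=x^\alpha$ of degree $d$ with all $\alpha_i\le d-2$. Let $h'$ be the sum of all monomials of $R_d$, and put $c_i=d-1-\alpha_i\ge1$. Then (2.7) gives $\nu\cdot\beta=\nu\cdot\alpha$ whenever $0\le\beta\le c$ and $|\beta|=d$. The hypothesis says that $|c|=n(d-1)-d\ge d+1$. So for $i\ne j$ there is $\beta_0$ with $0\le\beta_0\le c-e_i-e_j$ and $|\beta_0|=d-1$. Taking $\beta=\beta_0+e_i$ and $\beta=\beta_0+e_j$, we get $\nu_i=\nu_j$.

\head{Case 2}: $d=2$, so that $n\ge5$. Take $h=x_1(x_2+x_3)$ and $h'=\sum_{3\le i<j}x_ix_j$. The nonzero products of a monomial of $h$ and a monomial of $h'$ are distinct. Hence $\nu_i+\nu_j=\nu_1+\nu_2$ for $3\le i<j$, and $\nu_4+\nu_5=\nu_1+\nu_3$. These equations force $\nu$ to be constant. \qed

\head{Theorem 2.1}: Suppose that $(m-2)(n-2)\ge3$, and let $\mathcal U\subseteq\X$ be any nonempty Zariski open set. Then the tensors cospectral with a generic tensor form finitely many similarity classes, each of which has dimension $n-1$ and meets $\mathcal U$. If $(m-2)(n-2)\le2$, then the tensors cospectral with any given tensor form infinitely many similarity classes.

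\head{Proof}. Shrink $\mathcal U$ so that $x_j^d$ occurs in $f_i$ for all $f\in\mathcal U$ and all $i,j$. The diagonal similarities form a torus $T$ of dimension $n-1$, and $\mathrm{diag}(t_1,\dots,t_n)$ multiplies this coefficient by $(t_j/t_i)^d$. So for $f\in\mathcal U$ the orbit map $T\to\X$ is proper with finite fibers, and $Tf$ is closed, irreducible and of dimension $n-1$.

By Proposition 1.1 and Lemma 2.2, the image of $\Phi$ has dimension $\dim\X-(n-1)$. Hence a generic fiber has pure dimension $n-1$, and meets $\X\setminus\mathcal U$ in dimension at most $n-2$. Each of its irreducible components is invariant under the connected group $T$ and contains a point of $\mathcal U$. It is therefore the $T$-orbit of that point. This proves the first statement.

Every nonempty fiber has dimension at least $\dim\X-D$. This number is $2$ for $n=2$, and it is $6,3,8$ for $(m,n)=(3,3),(4,3),(3,4)$. In each case it exceeds $n-1$, while a similarity class has dimension at most $n-1$. \qed

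\section{The determination of a generic tensor by its spectrum}

In this section we assume (1.1), and show that there is only one similarity class in Theorem 2.1. Note that (1.1) implies $(d-1)(n-3)\ge4$. For generic $f$, the space $L=E_f(\X)$ is the tangent space at $\Lambda$ to the variety of ordered spectra. We first recover $E_f(\g u)$ from $L$. Then we use Lie brackets to single out its subspace $E_f(\Mat u)$, and finally we recover $f$.

\head{Lemma 3.1}: For generic $f$, the space $B=\{z\in L:\Lambda z\in L\}$ has dimension at most $2n^2-n$.

\head{Proof}. Let $\ell=x_1+\dots+x_n$. By the strong Lefschetz property of $R$ (Stanley [13]), multiplication by $\ell^r$ is injective on $R_e$ if $2e+r\le n(d-1)$. Apply Lemma 2.1 with $\mathcal B=R_d^n$, all $h_k=\ell^d$, and $w_{ik}=i^{k-1}$. We have $\theta_ih_k=dx_i\ell^{d-1}$. Since $3d+1\le n(d-1)$, the common factor $\ell^{d-1}$ in (2.1) may be canceled. Let $w_1,\dots,w_n$ be the rows of the Vandermonde matrix $(w_{ik})$. Then (2.1) becomes
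$$\sum_ix_ib_i\,w_i=d\,\ell^{d-1}\sum_{i<j}x_ix_j\,z_{ij},\qquad z_{ij}=\big((w_{ik}-w_{jk})(\tau_{jk}-\tau_{ik})\big)_{k=1}^n.$$
Writing $z_{ij}=\sum_rc_{ij}^rw_r$, we get
$$x_rb_r=d\,\ell^{d-1}\sum_{i<j}c^r_{ij}x_ix_j\quad\mbox{in }R_{d+1}\qquad(r=1,\dots,n).\eqno(3.1)$$
Reduce (3.1) modulo $x_r$. Since $d+3\le(n-1)(d-1)$, the Lefschetz property in $n-1$ variables gives $c_{ij}^r=0$ for $r\ne i,j$. The first entry of $z_{ij}$ is $0$ and that of each $w_r$ is $1$, so $z_{ij}$ is a multiple of $w_i-w_j$. Hence $\tau_{jk}-\tau_{ik}$ is the same for all $k\ge2$. This confines $\tau$ to a space of dimension $2n-2$.

Once $\tau$ is given, (3.1) determines each $b_r$ modulo the annihilator of $x_r$ in $R_d$, which has dimension $n-1$. Thus $\kappa\le n^2+n-2$. As $R_d^n$ has codimension $n^2$ in $\X$, the space
$$\{(g,g')\in\X\times\X:\ E_f(g)=\Lambda E_f(g')\}$$
has dimension at most $2n^2+n-2$. The map $(g,g')\mapsto E_f(g')$ sends it onto $B$, with a kernel of dimension $2(n-1)$ by Lemma 2.2. The result follows. \qed

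\medskip
Let $\mathcal C$ be the cone of all tensors
$$x_1^{d-1}(q\,v+q'p)+(d-1)\,x_1^{d-2}qq'\,e_1,\eqno(3.2)$$
where $q,q'$ are linear forms in $x_2,\dots,x_n$ and $v,p\in\langle e_2,\dots,e_n\rangle$. Its dimension is at most $4(n-1)$.

\head{Lemma 3.2}: For generic $f$, every $\eta\in\g$ with $\eta f\in\mathcal C+\g u$ belongs to $\mathfrak z$.

\head{Proof}. Write $\eta=(P,Q)$.

\head{Case 1}: $d\ge3$. Here (1.1) gives $\dim S_{d-1}\ge4n+3$ and $\dim S_d\ge\dim S_2+3n$.

Suppose that $Q$ is not scalar. Conjugating $Q$ does not change the rank of $\eta$ on $\X$, so to estimate this rank we may assume $Q_{12}\ne0$. Conjugate $Q$ further by $\mathrm{diag}(t,t^{-1},1,\dots,1)$, divide $\eta$ by $t^2Q_{12}$, and let $t\to\infty$. The limit is the operator $x_2\,\partial/\partial x_1$. So $\eta$ has rank at least
$$n\dim S_{d-1}\ge4n^2+3n>\dim(\g/\mathfrak z)+\dim(\mathcal C+\g u),$$
and Proposition 1.2 excludes all such $\eta$.

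If $Q$ is scalar, we may assume $Q=0$ by subtracting an element of $\mathfrak z$. The $i$th row $\omega^T$ of $P$ then satisfies
$$\omega^Tf\in\langle x_1^d,\dots,x_n^d\rangle+x_i^{d-1}S_1+x_1^{d-2}S_2.$$
This space has dimension at most $2n+\dim S_2$, and $f\mapsto\omega^Tf$ maps onto $S_d$ if $\omega\ne0$. By Proposition 1.2, $P=0$.

\head{Case 2}: $d=2$, so that $n\ge10$. By (1.2) and (3.2), the hypothesis implies that
$$x_ax_b\mbox{ does not occur in }(\eta f)_i\mbox{ whenever }1,i,a,b\mbox{ are distinct}.\eqno(3.3)$$
These linear conditions hold for all $\eta$ in the space $\g_0=\mathfrak z+\{(e_1\omega^T,we_1^T):\omega,w\in\C^n\}$. We claim that for generic $f$ they have no other solutions. We may work on the complement of $\g_0$ on which the first row of $P$, the first column of $Q$ and the entry $Q_{22}$ vanish. It suffices to find one $f$ for which (3.3) has only the zero solution there.

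Read the indices $2,\dots,n$ modulo $n-1$, and define $g\in\X$ by
$$g_1=x_2x_5+x_3x_6,\qquad g_j=x_{j+1}x_{j+2}+x_{j+3}x_{j+5}\quad(2\le j\le n).$$
These $2n$ monomials are distinct, and none has the form $x_ax_{a+4}$. Take $f=Mu+\varepsilon(g+x_1Nx)$ with generic matrices $M,N$. Replace the unknowns $Q_{ab}$ with distinct $a,b\ge2$ by $\varepsilon Q_{ab}/2$, divide (3.3) by $\varepsilon$, and let $\varepsilon\to0$. For distinct $a,b\ge2$ the limiting condition is
$$Q_{ab}Me_a+Q_{ba}Me_b+Q_{1a}Ne_b+Q_{1b}Ne_a+\big[Pe_j+(Q_{aa}+Q_{bb})e_j\big]\in\langle e_1,e_a,e_b\rangle,\eqno(3.4)$$
where the bracket is present only if $x_ax_b$ occurs in some $g_j$. If it is absent, the four remaining coefficients vanish, because $M,N$ are generic. Taking $b=a+4$, we see that all $Q_{1a}=0$.

Now subtract the two conditions (3.4) belonging to the two monomials of $g_j$. The result involves four columns of $M$ and at most six unit vectors, which are linearly independent since $n\ge10$. Hence $Q$ is diagonal, and $c_a=Q_{aa}$ satisfies $c_{j+1}+c_{j+2}=c_{j+3}+c_{j+5}$ for all $j$ modulo $n-1$. The polynomial of this recurrence is
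$$t^4+t^2-t-1=(t-1)(t^3+t^2+2t+1).$$
The cubic factor is irreducible over $\mathbb Q$, so none of its roots is a root of unity. Thus the periodic sequence $(c_a)$ is constant, and $Q_{22}=0$ gives $Q=0$. The two conditions (3.4) for $g_j$ now give $Pe_j\in\langle e_1\rangle$, so $P=0$. The limiting system has only the zero solution, and the claim follows by taking $\varepsilon$ small.

By the claim, $\eta\equiv(e_1\omega^T,we_1^T)$ modulo $\mathfrak z$, and $\eta f=(\omega^Tf)e_1+x_1\partial_wf$. Compare this with (3.2). The first component gives
$$\omega^Tf\equiv qq'\pmod{\langle x_1^2,\dots,x_n^2\rangle+x_1S_1}.$$
Since $\binom{n-1}2\ge n+2(n-1)$, Proposition 1.2 gives $\omega=0$. The other components give
$$\partial_wf_i\equiv v_iq+p_iq'\pmod{\langle x_1,x_i\rangle}\qquad(2\le i\le n).$$
For $w\ne0$ the left sides define a linear map of $f$ of rank $(n-1)(n-2)\ge n+4(n-1)$. So Proposition 1.2 gives $w=0$. \qed

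\head{Corollary 3.1}: For generic $f$ we have $\dim(\g u+\g f)=(2n^2-n)+(2n^2-1)$ and $B=E_f(\g u)$. Moreover the map $(P,P')\mapsto E_f(Pu+P'f)$ is injective on $\Mat\times\Mat$.

\head{Proof}. By Lemma 3.2, $\eta f\in\g u$ only for $\eta\in\mathfrak z$. This gives the first statement. Since $\ker E_f=\mathfrak tf$, it also gives the last statement, and shows that $E_f$ is injective on $\g u$. By Proposition 1.1(3) we have $E_f(\g u)\subseteq B$, and equality follows from (1.2) and Lemma 3.1. \qed

\head{Lemma 3.3}: Let $f$ be generic. For $g\in\g u$, let $\rho(g)$ be the rank of the map $\g\to\X/(\g u+\g f)$ given by $\eta\mapsto\eta g$. Then the elements $g$ with $\rho(g)\le n-1$ span $\Mat u$.

\head{Proof}. Write $g=(P,Q)u$, where we may assume that $Q$ has zero diagonal. Let $\eta=(P',Q')$, $q_j=(Qx)_j$ and $q_j'=(Q'x)_j$. Direct differentiation gives
$$\frac1d\,\eta g\equiv\sum_{j}\Big(x_j^{d-1}(q_jP'e_j+q'_jPe_j)+(d-1)x_j^{d-2}q_jq_j'\,e_j\Big)\pmod{\g u}.\eqno(3.5)$$
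If $g=x_j^de_i$, the right side is $x_j^{d-1}q_j'e_i$, so $\rho(g)\le n-1$. These elements span $\Mat u$.

It remains to show that $\rho(g)\ge n$ if $Q\ne0$. Lemma 3.2 holds with any index in place of $1$, so we may assume that $q=q_1$ contains a variable $x_a$, where $a\ne1$. Take $P'=ve_1^T$ with $v_1=v_a=0$, and $Q'x=q'e_1$ with $q'$ free of $x_1$ and $x_a$. These $\eta$ form a space of dimension $2n-4\ge n$, and for them (3.5) has the form (3.2) modulo $\g u$.

Suppose that $\eta g\in\g u+\g f$ for such an $\eta$. By Lemma 3.2, the tensor (3.2) lies in $\g u$. The coefficients of $x_1^{d-2}x_ax_b$ $(b\ne1,a)$ in its first component give $q'=0$. The coefficients of $x_1^{d-1}x_a$ in the components $i\ne1,a$ then give $v=0$. Hence $\rho(g)\ge2n-4$. \qed

\medskip
The next lemma is a variant of the classical fact that a projective variety is determined by its Chow form ([7, Chapter 3]).

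\head{Lemma 3.4}: There is a nonempty Zariski open subset of $\X$ with the following property. Let $f,f'$ belong to it, and let $\Theta$ be a linear automorphism of $\Mat$ with $\Theta(I)=I$ and
$$\det(f-\alpha u)=\det(f'-\Theta(\alpha)u)\qquad(\alpha\in\Mat).\eqno(3.6)$$
Then $f$ and $f'$ are similar.

\head{Proof}. For generic $f$, the $2n$ forms $u_i,f_i$ are linearly independent, and the morphism $[x]\mapsto[u(x):f(x)]\in\PP^{2n-1}$ is injective. Indeed, if it is not, then $f(\zeta x)=f(x)$ for some $\zeta\in\Gamma$ and some $x$ with $[\zeta x]\ne[x]$. This imposes $n$ independent conditions on $f$, while $[x]$ has only $n-1$ parameters. We assume that $f$ and $f'$ have these two properties.

We have $\det(\alpha u)=(\det\alpha)^{d^{n-1}}$ ([7, Chapter 13]). So the terms of top degree in (3.6), together with $\Theta(I)=I$, give $\det\Theta(\alpha)=\det\alpha$. By the theorem of Frobenius ([5]), a linear map of $\Mat$ which fixes $I$ and preserves the determinant has the form $\alpha\mapsto C\alpha C^{-1}$ or $\alpha\mapsto C\alpha^TC^{-1}$. Put $\bar u=C^{-1}u$ and $\bar f=C^{-1}f'$.

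\head{Case 1}: $\Theta(\alpha)=C\alpha^TC^{-1}$. Fix $x'\ne0$, and put $z=\bar u(x')\ne0$ and $z'=\bar f(x')$. By (3.6), each $\alpha$ in the affine space $\mathcal A=\{\alpha:\alpha^Tz=z'\}$ satisfies $f(x)=\alpha u(x)$ for some $x\ne0$. The point $[x]$ lies on the hypersurface $z^Tf(x)=z'^Tu(x)$, of dimension $n-2$. But each such point imposes $n-1$ independent conditions on $\alpha\in\mathcal A$. So this case is impossible.

\head{Case 2}: $\Theta(\alpha)=C\alpha C^{-1}$. Let $\Sigma$ and $\bar\Sigma$ be the images of $\PP^{n-1}$ under $[u:f]$ and $[\bar u:\bar f]$. Suppose that $[z:z']\in\Sigma\setminus\bar\Sigma$. By (3.6), each $\alpha$ with $\alpha z=z'$ satisfies $\alpha w=w'$ for some $[w:w']\in\bar\Sigma$. Here $w$ is not proportional to $z$, so $\alpha w=w'$ imposes $n$ further independent conditions on $\alpha$. This is impossible, since $\dim\bar\Sigma=n-1$. Hence $\Sigma\subseteq\bar\Sigma$, and the two irreducible varieties are equal.

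Both parametrizations are finite and injective, so both are the normalization of $\Sigma$. They therefore differ by an automorphism $x\mapsto Qx$ of $\PP^{n-1}$. They are given by forms of the same degree without common zeros, so after scaling $Q$ we have $C^{-1}u(Qx)=u(x)$ and $C^{-1}f'(Qx)=f(x)$. This is the required similarity. \qed

\head{Theorem 3.1 (The converse of Shao's theorem)}: Suppose that $(m,n)$ satisfies (1.1), and let $\mathbb A$ be a generic tensor of order $m$ and dimension $n$. Then a tensor $\mathbb B$ of the same order and dimension satisfies $\phi_{\mathbb B}=\phi_{\mathbb A}$ if and only if it is similar to $\mathbb A$.

\head{Proof}. The sufficiency is [12, Theorem 2.1]. Let $f$ be generic and let $f'$ be cospectral with $f$. By Theorem 2.1, after replacing $f'$ by a similar tensor, we may assume that $f$ and $f'$ both lie in a Zariski open set on which Proposition 1.1(1), Lemma 2.2 and the above results of this section hold. We may also assume that $\Phi(f)$ is a smooth point of the closure $Y$ of $\Phi(\X)$.

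Number the common eigenvalues of $f$ and $f'$ in the same way. They are distinct, so the map from roots to coefficients is a local biholomorphism at $\Lambda(f)=\Lambda(f')$. Let $\mathcal Y\subseteq\C^D$ be the germ at this point of the inverse image of $Y$. It is a manifold, and the eigenvalue maps near $f$ and near $f'$ are both submersions onto $\mathcal Y$.

\head{Step 1}: The subspaces $E_F(\Mat u)$ are determined by $\mathcal Y$ alone.

Here $F$ is any tensor near $f$ or near $f'$. At the point $\Lambda=\Lambda(F)$ we have $L=T_\Lambda\mathcal Y$. So the spaces $B=\{z\in L:\Lambda z\in L\}$ and $H=B+\Lambda B$ are determined by $\mathcal Y$. By Corollary 3.1 and Proposition 1.1(3), $H$ is a distribution of constant rank, and its inverse image under $E_F$ is $\g u+\g F$.

The Lie bracket of vector fields induces a bilinear map $H\times H\to L/H$ (the Levi form of $H$). Its pullback under a submersion is the Levi form of the inverse image distribution. The bracket of the constant field $F\mapsto g$, where $g\in\g u$, with the linear field $F\mapsto\eta F$ is $\eta g$. Hence for $z=E_F(g)\in B$, the map $\Lambda B\to L/H$ given by the bracket with $z$ has rank $\rho(g)$. By Lemma 3.3, the vectors $z\in B$ for which this rank is at most $n-1$ span
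$$B_1=E_F(\Mat u).$$
Thus the tensors near $f$ and those near $f'$ define the same distribution $B_1$ on $\mathcal Y$.

\head{Step 2}: Integration of $B_1+\Lambda B_1$.

For $(\alpha,\beta)\in\Mat\times\Mat$ near $(0,I)$, put $F=\beta^{-1}(f-\alpha u)$ and $\iota(\alpha,\beta)=\Lambda(F)$. By Proposition 1.1(3), for $A\in\Mat$ we have
$$\mathrm d\iota(A,0)=-E_F(\beta^{-1}Au),\qquad \mathrm d\iota(0,A)=-E_F(\beta^{-1}AF)=\Lambda\,\mathrm d\iota(A,0).\eqno(3.7)$$
By Corollary 3.1, $\iota$ is an immersion whose tangent spaces are exactly the spaces $B_1\oplus\Lambda B_1$. The same is true of the map $\iota'$ defined by $f'$. An integral manifold of full rank through a given point is locally unique. Hence $\iota(\alpha,\beta)=\iota'(\alpha',\beta')$ for a local biholomorphism $(\alpha,\beta)\mapsto(\alpha',\beta')$ fixing $(0,I)$.

By (3.7), its differential has the form $(A_1,A_2)\mapsto(\Theta A_1,\Theta A_2)$, where the linear automorphism $\Theta$ might depend on $(\alpha,\beta)$. In particular $\alpha'$ depends only on $\alpha$, and $\beta'$ only on $\beta$. So $\Theta=\partial\alpha'/\partial\alpha=\partial\beta'/\partial\beta$ is constant. Since $E_f(u)=E_{f'}(u)=(1,\dots,1)$, we also have $\Theta(I)=I$.

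Taking $\beta=I$, we see that $f-\alpha u$ and $f'-\Theta(\alpha)u$ have the same $D$ distinct eigenvalues for all small $\alpha$. So the polynomial identity (3.6) holds, and Lemma 3.4 completes the proof. \qed

\section{Cospectral symmetric tensors}

In this section $m\ge3$ and $n\ge2$ are arbitrary. We first prove that every spectrum belongs to finitely many symmetric tensors. We then use this finiteness in a covering argument to describe a generic fiber.

We identify a symmetric tensor $f$ with the form $F\in S_m$ such that $f=\frac1m\nabla F$. The unit tensor becomes $U=x_1^m+\dots+x_n^m$, and $\lambda$ is an eigenvalue of $F$ if and only if the hypersurface $F-\lambda U=0$ is singular. For a nondegenerate eigenpair we have $y=x/U(x)$. So the derivative of its eigenvalue in the direction $G\in S_m$ is $G(x)/U(x)$.

The matrices $Q$ with $U(Qx)=U(x)$ are the monomial matrices whose nonzero entries are $m$th roots of unity. Each of them gives a similarity $\mathbb A\mapsto Q^T\mathbb AQ$, and they induce $m^{n-1}n!$ different linear maps of $S_m$. Conversely, a diagonal similarity multiplies $a_{i_1\cdots i_m}$ by $t_{i_1}^{-m}t_{i_1}\cdots t_{i_m}$, and this keeps a generic symmetric tensor symmetric only if $t_1^m=\dots=t_n^m$. So a generic symmetric tensor is similar to exactly $m^{n-1}n!$ symmetric tensors (compare [6]).

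We need two results from Hodge theory, in which $\mathcal F^\bullet$ denotes the Hodge filtration. Their use to show that a family over the affine line is isotrivial is classical.

\smallskip
\noindent(a) (Griffiths [8]) Let $G\in S_m$ define a smooth hypersurface, where $n\ge3$, and let $\Omega=\sum_i(-1)^ix_i\,dx_1\wedge\cdots\widehat{dx_i}\cdots\wedge dx_n$. For $1\le k\le n-1$ and $A\in S_{km-n}$, the residue of $A\Omega/G^k$ lies in the piece $\mathcal F^{n-1-k}$ of the middle cohomology. It lies in $\mathcal F^{n-k}$ if and only if $A$ is in the ideal generated by the partial derivatives of $G$.

\smallskip
\noindent(b) (Deligne [1, Corollaire 4.1.2]) In a smooth projective family over a smooth connected algebraic variety, a global flat section of the cohomology which has type $(p,q)$ at one point has type $(p,q)$ everywhere.

\head{Lemma 4.1}: If all eigenvalues of a symmetric tensor $F$ are zero, then $F=0$.

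\head{Proof}. The hypothesis means that $G_s=U+sF$ is nonsingular for every $s\in\C$. This remains true if we add the $m$th powers of new variables to $U$. So we may assume that $n=km$ for an integer $k\ge1$.

Since $\C$ is simply connected, every cohomology class of a fiber of the family $G_s=0$ extends to a global flat section. By (b), the Hodge filtration is therefore preserved by differentiation in $s$. The residue of $\Omega/G_s^k$ lies in $\mathcal F^{n-1-k}$. Hence so does its derivative, the residue of $-kF\Omega/G_s^{k+1}$. Since $k+1\le n-1$, (a) gives matrices $K(s)$ with
$$F=\nabla G_s\cdot K(s)x.$$
The partial derivatives of $G_s$ form a regular sequence of degree at least $2$, so they have no linear syzygies. Thus $K(s)$ is unique, and it is holomorphic on $\C$. Let $g(s)$ be the invertible matrix solution of $g'=-Kg$, $g(0)=I$. Then $G_s(g(s)x)$ does not depend on $s$, so
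$$U+sF=\sum_{i=1}^n\ell_i^m,\qquad \ell_i=(g(s)^{-1}x)_i=x_i+sa_i+s^2b_i+\cdots,\eqno(4.1)$$
where $a_i=\sum_ja_{ij}x_j$ and $b_i$ are linear forms. For each $s$, only finitely many matrices $A$ satisfy $U(Ax)=G_s(x)$. So the entries of $g(s)^{-1}$ are algebraic functions of $s$. Being entire, they are polynomials, and $\det g(s)^{-1}$ is the constant $1$.

The coefficient of $s$ in (4.1) gives $F=m\sum_ix_i^{m-1}a_i$, and the coefficient of $s^2$ gives
$$\sum_ix_i^{m-1}b_i+\frac{m-1}2\sum_ix_i^{m-2}a_i^2=0.\eqno(4.2)$$
Suppose that $F\ne0$. Then the set $\mathcal I$ of indices $i$ for which $\ell_i$ depends on $s$ is nonempty. If $j\notin\mathcal I$, then $a_j=b_j=0$, and the coefficient of $x_i^{m-2}x_j^2$ in (4.2) gives $a_{ij}=0$ for every $i\ne j$. So $F$ involves only the variables $x_i$ with $i\in\mathcal I$, and the Hessian determinant of $G_s$ has degree at most $|\mathcal I|$ in $s$. By (4.1), this determinant is a nonzero constant multiple of $\prod_i\ell_i^{m-2}$. Therefore
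$$(m-2)\sum_{i\in\mathcal I}\deg_s\ell_i\le|\mathcal I|.$$
It follows that $m=3$ and all $b_i=0$. Now (4.2) reads $\sum_ix_ia_i^2=0$. The coefficient of $x_j^3$ gives $a_{jj}=0$, and that of $x_ix_j^2$ gives $a_{ij}^2+2a_{jj}a_{ji}=0$ for $i\ne j$. So all $a_i=0$ and $F=0$, a contradiction. \qed

\head{Theorem 4.1}: For all $m\ge3$ and $n\ge2$, the morphism $\Phi:S_m\to\C^D$ is finite. In particular, only finitely many symmetric tensors of order $m$ and dimension $n$ have any given characteristic polynomial.

\head{Proof}. The components of $\Phi$ are homogeneous polynomials of positive degrees. By Lemma 4.1 their only common zero is the origin. So the coordinate ring of $S_m$ is a finite module over the ring they generate, by the graded Nakayama lemma. \qed

\medskip
Next we study the differential of $\Phi$. Let $Z_F\subseteq\C\times\PP^{n-1}$ be the scheme defined by $f(x)=\lambda u(x)$. Its reduced isolated points are the nondegenerate eigenpairs. Call an eigenpair \emph{simple} if it is nondegenerate and no other eigenpair has the same eigenvalue.

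\head{Lemma 4.2}: For $F$ outside a closed subset of $S_m$ of codimension at least $2$, the scheme $Z_F$ is finite, and its points which are not simple have total length at most $2$.

\head{Proof}. The triples $(F,\lambda_0,[x])$ such that $H=F-\lambda_0U$ is singular at $[x]$ form a variety of dimension $\dim S_m$. We first show that $Z_F$ has length at most $2$ at $(\lambda_0,[x])$, except on a subset of codimension at least $2$ of this variety. In affine coordinates $z$ centered at $[x]$, and with $\nu=\lambda-\lambda_0$, the equations of $Z_F$ are
$$H=\nu U,\qquad \nabla_zH=\nu\nabla_zU.$$
Since $m\ge3$, the quadratic and cubic terms of $H$ are arbitrary.

If $U(x)\ne0$, then $Z_F$ is locally the critical scheme of $H/U$. Its length exceeds $2$ only if the Hessian has corank at least $2$, or has corank $1$ and the cubic term vanishes on its kernel. These conditions have codimension at least $2$.

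The condition $U(x)=0$ has codimension $1$. Under it, let $c=\nabla_zU(0)\ne0$ and let $A$ be the Hessian matrix of $H$. For generic $H$, the gradient equations give $z=\nu A^{-1}c+O(\nu^2)$, and then $H-\nu U=-\frac12\nu^2c^TA^{-1}c+O(\nu^3)$. So the length is $2$ for generic $H$. This proves the first assertion.

By a \emph{defect} of $F$ we mean either a degenerate eigenpair, or an unordered pair of nondegenerate eigenpairs with the same eigenvalue. It remains to show that an irreducible subvariety $\mathcal D\subseteq S_m$ whose generic member has two defects has codimension at least $2$. By generic smoothness, at a generic $F\in\mathcal D$ every tangent vector $G$ of $\mathcal D$ lifts to a first order deformation of both defects.

For a degenerate eigenpair, choose $w\ne0$ with $w^T(J_f(x)-\lambda J_u(x))=0$ and $w^Tu(x)=0$. Differentiating the eigenvalue equation and multiplying by $w^T$ gives $\partial_wG(x)=0$. A defect of the second kind gives $G(x)/U(x)=G(x')/U(x')$. Up to nonzero factors, these linear conditions on $G$ are the elements
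$$x^{m-1}w\qquad\mbox{and}\qquad \frac{x^m}{U(x)}-\frac{x'^m}{U(x')}$$
of $\mathrm{Sym}^m\C^n=S_m^*$. The first has a unique repeated linear factor, which determines $[x]$. The second has no repeated factor, and it determines $\{[x],[x']\}$, because the $m$th powers of at most four pairwise nonproportional vectors are linearly independent. So two different defects give two independent conditions on $G$. \qed

\head{Lemma 4.3}: Suppose that $(m-2)(n-1)\ge3$, and let $F$ be as in Lemma 4.2. Then the differential of $\Phi:S_m\to\C^D$ at $F$ is injective.

\head{Proof}. Let $G$ be in its kernel, and let $(\lambda_0,[x])$ be a simple eigenpair. Every tensor of $\X$ near $f$ has exactly one eigenvalue near $\lambda_0$. By Proposition 1.1(1), $\lambda_0$ is thus a simple root of $\phi_F$. So its derivative in the direction $G$ is zero, which means that $G(x)=0$. Hence $G$ vanishes on $Z_F$, except possibly on a union $Z'$ of connected components of total length at most $2$.

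We now use the residue proof of the Cayley--Bacharach theorem ([9, Chapter 5]). Put $e=(m-2)(n-1)-2\ge1$, so that $m+e+n=nd$. For $K\in S_e$,
$$\frac{GK\,\Omega\wedge d\lambda}{(f_1-\lambda u_1)\cdots(f_n-\lambda u_n)}$$
is a rational $n$-form on $\PP^1\times\PP^{n-1}$. It has no pole along $\lambda=\infty$, since $n\ge2$. The $n$ divisors $f_i=\lambda u_i$ meet exactly in $Z_F$. By the global residue theorem, the sum of the local residues of this form is zero, and only the points of $Z'$ contribute.

On the chart $x_i\ne0$ we have $\lambda=f_i/u_i$ on $Z_F$. So projection embeds $Z_F$ in $\PP^{n-1}$, as the scheme defined by the minors $f_iu_j-f_ju_i$. Since $e\ge1$, the forms $K$ restrict onto all functions on $Z'$. The residue pairing on each local ring of $Z_F$ is nondegenerate (local duality, [9, Chapter 5]). Therefore $G$ vanishes on $Z'$ too.

The ideal of these minors has codimension $n-1$, the largest possible for a $2\times n$ matrix. By [4] its quotient ring is Cohen--Macaulay, so the ideal is saturated and contains $G$. It is generated in degree $2d>m$. Hence $G=0$. \qed

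\head{Theorem 4.2}: Suppose that $(m,n)\ne(3,2),(4,2),(3,3)$, and let $\mathbb A$ be a generic symmetric tensor of order $m$ and dimension $n$. Then a symmetric tensor $\mathbb B$ of the same order and dimension satisfies $\phi_{\mathbb B}=\phi_{\mathbb A}$ if and only if it is similar to $\mathbb A$. There are exactly $m^{n-1}n!$ such tensors $\mathbb B$.

\head{Proof}. The hypothesis is equivalent to $(m-2)(n-1)\ge3$. Let $W$ be an irreducible component of
$$\{(F,F')\in S_m\times S_m:\ \Phi(F)=\Phi(F')\}$$
which dominates the first factor. It suffices to show that $W$ is the graph of a map $F\mapsto F(Qx)$ with $U(Qx)=U$.

By Theorem 4.1, both projections $\pi_1,\pi_2:W\to S_m$ are finite, so $\dim W=\dim S_m$. Let $\mathcal N$ be the exceptional set of Lemma 4.2. Then $\pi_1(\pi_2^{-1}(\mathcal N))$ is closed and has codimension at least $2$. Its complement $\mathcal O$ in the vector space $S_m$ is therefore simply connected.

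Let $(F,F')\in W$ with $F\in\mathcal O$. By Lemma 4.3, $\Phi$ is an embedding near $F'$. So $\pi_1$ embeds a neighborhood of $(F,F')$ in $W$ as an analytic subset of a neighborhood of $F$. Since the dimensions agree, $\pi_1$ is a local isomorphism there. Thus $\pi_1^{-1}(\mathcal O)\to\mathcal O$ is a connected finite covering, and hence an isomorphism.

So over $\mathcal O$, the variety $W$ is the graph of a holomorphic map $\psi$, which extends to $S_m$ by Hartogs' theorem. The connected group of simultaneous scalings preserves $W$, so $\psi(cF)=c\,\psi(F)$. Hence $\psi$ is linear. It preserves characteristic polynomials, so by Lemma 4.1 it is injective. Also $\psi(U)-U$ has only zero eigenvalues, so $\psi(U)=U$.

The map $\psi$ preserves the hypersurface of singular forms, which are the forms with eigenvalue $0$. By the biduality theorem ([7, Chapter 1]), the projective dual of this hypersurface is the Veronese variety. So the transpose of $\psi$ preserves the Veronese variety and induces an automorphism $x\mapsto Qx$ of $\PP^{n-1}$. After scaling $Q$, we get $\psi(F)=F(Qx)$ for all $F$. In particular $U(Qx)=U$. \qed

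\medskip
The three exceptions cannot be removed. For $(m,n)=(3,2)$ and $(4,2)$, fibers larger than $m^{n-1}n!$ were already observed in [6].

\head{Example 4.1}: If $(m,n)=(3,2)$, $(4,2)$ or $(3,3)$, then a generic symmetric tensor is cospectral with a symmetric tensor which is not similar to it.

\head{Proof}. In these three cases the discriminant is a polynomial in the classical basic invariants, whose degrees are $(4)$, $(2,3)$ and $(4,6)$ respectively. For a basic invariant $J$ of degree $r$, the coefficients of $\lambda^{r-1},\dots,\lambda^0$ in $J(\lambda U-F)$ are forms in $F$ of degrees $1,\dots,r$. Altogether we get $4$, $5$ or $10$ forms, and this number is $\dim S_m$. These forms determine $\phi_F$, so by Lemma 4.1 their only common zero is $F=0$. By B\'ezout's theorem they define a finite map of degree $24$, $12$ or $17280$. These numbers exceed the values $6$, $8$ and $54$ of $m^{n-1}n!$. \qed

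\medskip
For tensors which are not necessarily symmetric, Theorems 2.1 and 3.1 leave the following cases undecided. In them we have proved only that the number of classes is finite.

\head{Problem 1}: Is a generic tensor determined up to similarity by its spectrum when $n=3$ and $m\ge5$, and for the ten pairs $(m,n)$ given by $m=3$, $5\le n\le9$; $m=4$, $4\le n\le7$; and $m=5$, $n=4$?

\end{document}
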